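\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper, hmargin={3cm,3cm}, centering]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[A short proof for integer part independent polynomial averages]{A short proof of the limit formula for integer part independent polynomial averages}
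\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karageorgos and Koutsogiannis proved that, in every ergodic system, multiple ergodic averages along the integer parts of strongly independent real polynomials converge in the mean to the product of the integrals. We give a short self-contained proof that uses no nilmanifolds, no uniformity seminorms and no degree lowering. One application of the Cauchy--Schwarz inequality shows that the system is weakly mixing relative to maximal factors on which the formula holds. A van der Corput induction on a single polynomial then shows that these factors are characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an invertible measure preserving transformation of a probability space $(X,\CB,\mu)$.\footnote{We refer to $(X,\CB,\mu,T)$ as a \emph{system}.} A basic question about the averages
\begin{equation}\label{E:avg}
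\frac1N\sum_{n=1}^N T^{a_1(n)}f_1\cdots T^{a_\ell(n)}f_\ell,\qquad f_1,\ldots,f_\ell\in L^\infty(\mu),
\end{equation}
is to decide for which integer sequences $a_1,\ldots,a_\ell$ they converge in $L^2(\mu)$ to the product of the integrals of the $f_i$. For weakly mixing systems this holds when $a_i(n)=in$, by Furstenberg (\cite{Fu}), and when the $a_i$ and their differences are non-constant integer polynomials, by Bergelson (\cite{B}). Frantzikinakis and Kra (\cite{FK}) obtained it for independent integer polynomials in totally ergodic systems. Karageorgos and Koutsogiannis (\cite{KK}) showed that ergodicity alone is enough when the $a_i$ are the integer parts of strongly independent real polynomials. This is Theorem~\ref{T:main} below.

The proof in \cite{KK} combines a seminorm estimate from \cite{F1}, the structure theorem of Host and Kra (\cite{HK}), and Leibman's equidistribution theorem on nilmanifolds (\cite{L}). The simplest earlier proof that we know is due to Frantzikinakis (\cite{F2}; see also the survey \cite{Ku}), and it has two parts. First, a PET induction shows that some Gowers--Host--Kra seminorm controls the averages. Second, the order of this seminorm is reduced step by step, through an ergodic version of the degree lowering method of Peluse and Prendiville (\cite{P}, \cite{PP}), until only eigenfunctions remain.

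In this note we replace both parts by shorter arguments. We start from the eigenfunctions, for which the formula is a consequence of Weyl's theorem, and enlarge the factors on which it holds for as long as possible.

Proposition~\ref{P:lift} takes the place of degree lowering. It says that the formula survives when one adjoins to a factor the functions produced by invariant kernels over it. Its proof uses the Cauchy--Schwarz inequality once and involves no induction. It follows that the system is weakly mixing relative to the maximal factors.

Proposition~\ref{P:pet} takes the place of the seminorm estimate. Since no seminorm order has to be recorded, we can dispense with the weight vectors of the PET induction. We well-order the polynomials themselves and induct on the largest member of the family.

Beyond these two propositions we need only the textbook facts listed in Section~\ref{S:back}. Unlike degree lowering, the method is purely qualitative.

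\medskip

Several of the ideas have earlier sources. The use of a maximal factor, and of invariant kernels to detect the failure of relative weak mixing, comes from the ergodic proof of Szemer\'edi's theorem (\cite{Fu}, \cite{FKO}). The closest relative of Proposition~\ref{P:lift} is the theorem of Berg (\cite{Be}), extended by Moreira, Richter and Robertson (\cite{MRR}), that a joining with a distal system is the product joining as soon as it makes the Kronecker factors independent. The Cauchy--Schwarz step in its proof is akin to the dual--difference interchange of \cite{PP} and \cite{F2}. Proposition~\ref{P:pet} is an integer part version of Bergelson's weakly mixing PET (\cite{B}), in the relative form of Bergelson and Leibman (\cite{BL}), and the devices for handling integer parts are standard (see \cite{F1}, \cite{F2}). None of these results is assumed. What we believe to be new is the replacement of degree lowering by Proposition~\ref{P:lift}, and the way the induction in Proposition~\ref{P:pet} is arranged.

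\subsection*{Notation} We write $\N=\{1,2,\ldots\}$, $\T=\R/\Z$, $e(t)=e^{2\pi i t}$ and $Tf=f\circ T$. The integer and fractional parts of $t$ are $[t]$ and $\{t\}$. The average over a finite set $I$ is denoted by $\E_{n\in I}$, and $\E_{h\le H}$ is the average over $\{1,\ldots,H\}$. Unlabelled norms are $L^2$ norms. The diagonal action of $T$ on a power of $X$ is again denoted by $T$.

\section{Main results}

\begin{definition*}[\cite{KK}]
Polynomials $p_1,\ldots,p_\ell\in\R[t]$ are \emph{strongly independent} if, for every non-zero $\lambda\in\R^\ell$, some coefficient of $\lambda_1p_1+\cdots+\lambda_\ell p_\ell$ other than the constant term is irrational.\footnote{The $\lambda_i$ range over the reals, as they do in the proofs of \cite{KK}. With rational $\lambda_i$ only, $\sqrt2t$ would qualify, and the theorem fails for it. The pair $\{\sqrt2t^2+t,\sqrt3t^2-t\}$, offered as an example in the first arXiv version of \cite{KK}, has $t$ in its real span and so does not satisfy the definition.}
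\end{definition*}

\subsection*{Example} The polynomials $\sqrt2t^3+t$ and $\sqrt3t^3+t^2$ are strongly independent.

\medskip

We prove \cite[Theorem~2.1]{KK} in its uniform form. The averages \eqref{E:avg} are the case $I_N=\{1,\ldots,N\}$.

\begin{theorem}\label{T:main}
Let $p_1,\ldots,p_\ell\in\R[t]$ be strongly independent, let $(X,\CB,\mu,T)$ be an ergodic system, and let $(I_N)_N$ be intervals of integers with $|I_N|\to\infty$. Then for all $f_1,\ldots,f_\ell\in L^\infty(\mu)$,
\begin{equation}\label{E:main}
\lim_{N\to\infty}\E_{n\in I_N}\,T^{[p_1(n)]}f_1\cdots T^{[p_\ell(n)]}f_\ell=\prod_{i=1}^\ell\int f_i\,d\mu\qquad\text{in }L^2(\mu).
\end{equation}
\end{theorem}

For the consequences of this theorem in recurrence, combinatorics and topological dynamics, and along the primes, we refer to \cite[Section~2]{KK}.

From now on the polynomials, the system and the intervals are fixed. We put $a_i(n)=[p_i(n)]$ and write $A_N(f_1,\ldots,f_\ell)$ for the average in \eqref{E:main}. Passing to the image of the system under the map $x\mapsto(f_i(T^nx))_{1\le i\le\ell,\,n\in\Z}$, we may assume that $X$ is a compact metric space, $\CB$ is its Borel $\sigma$-algebra and $T$ is a homeomorphism.

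\section{Background material}\label{S:back}

\subsection{Factors}
The facts in this subsection do not require ergodicity; see \cite{EW} for background. A \emph{factor} is a sub-$\sigma$-algebra $\CY$ with $T^{-1}\CY=\CY$, taken modulo null sets. If a subalgebra of $L^\infty(\mu)$ contains the constants and is closed under conjugation and $T^{\pm1}$, then its closure in $L^2(\mu)$ is $L^2(\CY)$ for some factor $\CY$.

Every factor $\CY$ has a \emph{disintegration}. This is a $\CY$-measurable family $(\mu_x)_{x\in X}$ of probability measures on $X$ such that, almost everywhere, $\E(f|\CY)(x)=\int f\,d\mu_x$ and $T_*\mu_x=\mu_{Tx}$.

The \emph{Kronecker factor} $\CK$ is the factor for which $L^2(\CK)$ is the closed span of the bounded eigenfunctions, that is, of the bounded $f$ with $Tf=e(\theta)f$ for some constant $\theta$. By the Koopman--von Neumann theorem,
\begin{equation}\label{E:KvN}
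\E(\varphi|\CK)=0\quad\Longrightarrow\quad\lim_{H\to\infty}\E_{h,h'\le H}\Big|\int T^h\varphi\cdot T^{h'}\bar\varphi\,d\mu\Big|=0 .
\end{equation}

We say that $T$ is \emph{weakly mixing relative to} $\CY$ if every $f\in L^\infty(\mu)$ with $\E(f|\CY)=0$ satisfies
\begin{equation}\label{E:rwm}
\lim_{H\to\infty}\E_{|h|\le H}\norm{\E(\bar f\cdot T^hf|\CY)}=0 .
\end{equation}

\subsection{The results of van der Corput and Weyl}
Let $v$ and $v_n$, $n\in\Z$, lie in the unit ball of a Hilbert space. For every interval $I$ and $H\in\N$,
\begin{equation}\label{E:vdC}
\Big(\E_{n\in I}|\langle v_n,v\rangle|\Big)^2\le\frac2H\sum_{h=0}^{H-1}\E_{n\in I}|\langle v_{n+h},v_n\rangle|+O\Big(\frac H{|I|}\Big),
\end{equation}
with an absolute implied constant. This is van der Corput's inequality for the vectors $c_nv_n$, where $|c_n|=1$ and $c_n\langle v_n,v\rangle\ge0$.

Weyl's theorem (\cite{W}; see \cite{La} for general intervals) states that $\E_{n\in I_N}e(p(n))\to0$ whenever $p\in\R[t]$ has an irrational coefficient other than the constant term.

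\section{Equidistribution results}\label{S:equi}

\begin{definition*}
A tuple of factors $(\CY_1,\ldots,\CY_\ell)$ is \emph{good} if \eqref{E:main} holds whenever $f_i\in L^\infty(\CY_i)$ for all $i$.
\end{definition*}

Since $\norm{A_N(f_1,\ldots,f_\ell)}\le\norm{f_i}\prod_{j\ne i}\norm{f_j}_\infty$, it is enough to check this with each $f_i$ in a set of bounded functions whose span is dense in $L^2(\CY_i)$.

\begin{lemma}\label{L:kron}
The tuple $(\CK,\ldots,\CK)$ is good.
\end{lemma}

\begin{proof}
Let $Tf_i=e(\theta_i)f_i$ with $\theta=(\theta_1,\ldots,\theta_\ell)\in[0,1)^\ell$. If $\theta=0$, the $f_i$ are constant by ergodicity. Otherwise some $f_i$ has integral zero, and we must show that
\[
\E_{n\in I_N}\,e\Big(\sum_i\theta_i[p_i(n)]\Big)=\E_{n\in I_N}\,e(\theta\cdot\mathbf p(n))\,G(\mathbf p(n))
\]
tends to $0$, where $\mathbf p=(p_1,\ldots,p_\ell)$ and $G(y)=e(-\sum_i\theta_i\{y_i\})$. By strong independence and Weyl's theorem, $\E_{n\in I_N}e(\lambda\cdot\mathbf p(n))\to0$ for every non-zero $\lambda\in\R^\ell$. Taking $\lambda\in\theta+\Z^\ell$ gives the claim with $G$ replaced by any trigonometric polynomial $Q$ on $\T^\ell$. Taking $\lambda\in\Z^\ell$ shows that $\mathbf p(n)$ is equidistributed in $\T^\ell$ along $(I_N)_N$. As $|G-Q|$ is Riemann integrable, the error made in the replacement is at most $\int_{\T^\ell}|G-Q|+o(1)$, and this integral can be made arbitrarily small.
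\end{proof}

Next we describe how to enlarge a factor $\CY$. Let $(\mu_x)$ be its disintegration, and for $k\in\N$ consider the $T$-invariant measures
\[
\omega_k=\int\mu_x^{k}\,d\mu(x)\ \text{ on }X^k,\qquad\nu_k=\int\delta_x\times\mu_x^{k}\,d\mu(x)\ \text{ on }X\times X^k,
\]
where $\mu_x^k$ is the $k$-fold product of $\mu_x$. Each $T$-invariant kernel $\Phi\in L^\infty(\nu_k)$ defines a bounded operator
\[
L_\Phi\colon L^2(\omega_k)\to L^2(\mu),\qquad L_\Phi\varphi(x)=\int\Phi(x,w)\,\varphi(w)\,d\mu_x^k(w).
\]
It commutes with $T$, because $\Phi$ is invariant and $T_*\mu_x=\mu_{Tx}$.

Consider the functions $L_\Phi\varphi$ for all $k$, all such $\Phi$ and all bounded $\varphi$. This class is closed under conjugation and $T^{\pm1}$. It contains every $f\in L^\infty(\CY)$, since $f=L_1f$. It is also closed under products, since $L_\Phi\varphi\cdot L_{\Phi'}\varphi'$ comes from the invariant kernel $\Phi(x,w)\Phi'(x,w')$ and the function $\varphi(w)\varphi'(w')$. Its closed span is therefore $L^2(\CY^+)$ for a factor $\CY^+\supseteq\CY$.

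\begin{lemma}\label{L:rwm}
If $\CY^+=\CY$, then $T$ is weakly mixing relative to $\CY$.
\end{lemma}

\begin{proof}
Let $f$ be bounded with $\E(f|\CY)=0$, and put $F(x,w)=f(x)\bar f(w)$. Let $\Phi$ be the projection of $F$ on the invariant functions in $L^2(\nu_1)$; it is bounded. By the mean ergodic theorem,
\[
\E_{|h|\le H}\norm{\E(\bar f\cdot T^hf|\CY)}^2=\E_{|h|\le H}\int\bar F\cdot T^hF\,d\nu_1\longrightarrow\int\bar F\,\Phi\,d\nu_1=\int\bar f\cdot L_\Phi f\,d\mu .
\]
The last integral vanishes because $L_\Phi f$ is $\CY$-measurable, and \eqref{E:rwm} follows.
\end{proof}

The following is the main step of the proof.

\begin{proposition}\label{P:lift}
If $(\CY_1,\ldots,\CY_\ell)$ is good and $\CY_i\supseteq\CK$, then the tuple remains good when $\CY_i$ is replaced by $\CY_i^+$.
\end{proposition}

\begin{proof}
We may take $i=1$. It suffices to prove \eqref{E:main} for $f_1=L_\Phi\varphi$, formed over $\CY_1$ with $\varphi$ bounded, and $f_j\in L^\infty(\CY_j)$ for $j\ge2$. Let $\CK'$ be the Kronecker factor of $(X^k,\omega_k,T)$. As $L_\Phi$ commutes with $T$, it maps $L^2(\CK')$ into $L^2(\CK)\subseteq L^2(\CY_1)$. The hypothesis thus covers the bounded function $L_\Phi\E(\varphi|\CK')$, and we may assume that $\E(\varphi|\CK')=0$. Then $\int f_1\,d\mu=\langle\varphi,L_\Phi^*1\rangle=0$, because $L_\Phi^*1$ is invariant. So we have to show that $A_N:=A_N(f_1,\ldots,f_\ell)$ tends to $0$. We may assume that $|\Phi|,|\varphi|,|f_j|\le1$.

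Fix $N$ and $H$, let $g=\overline{A_N}$, and put
\[
F_n(x,w)=g(x)\cdot T^{a_1(n)}\varphi(w)\cdot\prod_{j=2}^\ell T^{a_j(n)}f_j(x).
\]
Since $T^{a_1(n)}f_1=L_\Phi T^{a_1(n)}\varphi$, and since $\Phi$ and $\nu_k$ are invariant,
\[
\norm{A_N}^2=\E_{n\in I_N}\int\Phi\cdot F_n\,d\nu_k=\E_{n\in I_N}\int\Phi\cdot\E_{h\le H}T^hF_n\,d\nu_k .
\]
Write $\Delta u=T^hu\cdot T^{h'}\bar u$, suppressing $h$ and $h'$. The Cauchy--Schwarz inequality removes $\Phi$ and gives
\[
\norm{A_N}^4\le\E_{h,h'\le H}\,\E_{n\in I_N}\int\Delta F_n\,d\nu_k=\E_{h,h'\le H}\int\Delta g\cdot A_N(\psi,\Delta f_2,\ldots,\Delta f_\ell)\,d\mu .
\]
Here we have integrated out $w$ and set $\psi(x)=\int\Delta\varphi\,d\mu_x^k$.

Now $|\Delta g|\le1$, while $\psi\in L^\infty(\CY_1)$ and $\Delta f_j\in L^\infty(\CY_j)$ do not depend on $N$. The original tuple is good, so
\[
\limsup_{N\to\infty}\norm{A_N}^4\le\E_{h,h'\le H}\Big|\int\psi\,d\mu\Big|=\E_{h,h'\le H}\Big|\int T^h\varphi\cdot T^{h'}\bar\varphi\,d\omega_k\Big| .
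\]
By \eqref{E:KvN} for the system $(X^k,\omega_k,T)$, the right side tends to $0$ as $H\to\infty$.
\end{proof}

\begin{corollary}\label{C:max}
There is a good tuple $(\CY_1,\ldots,\CY_\ell)$ such that $T$ is weakly mixing relative to every $\CY_i$.
\end{corollary}

\begin{proof}
Order the good tuples whose entries all contain $\CK$ by coordinatewise inclusion. There is at least one, by Lemma~\ref{L:kron}. The coordinatewise join of a chain of them is good, by the remark following the definition. Zorn's lemma therefore gives a maximal one. It satisfies $\CY_i^+=\CY_i$ for all $i$ by Proposition~\ref{P:lift}, and Lemma~\ref{L:rwm} applies.
\end{proof}

\section{Proof of main results}

It remains to show that the factors of Corollary~\ref{C:max} are characteristic. For $f\in L^\infty(\mu)$ and sequences $b_1,\ldots,b_k\colon\Z\to\Z$, put
\[
D(f;b_1,\ldots,b_k)=\limsup_{N\to\infty}\ \sup_{|g_1|,\ldots,|g_k|\le1}\ \E_{n\in I_N}\Big|\int f\cdot\prod_{j=1}^kT^{b_j(n)}g_j\,d\mu\Big| .
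\]
If $P$ is a finite set of polynomials, $D_P(f)$ denotes this quantity for the sequences $[p(n)]$, $p\in P$. Note that $D_P$ is subadditive and that $D_P(f)\le\norm f$.

Rounding errors and repetitions are harmless. Suppose that $b_j(n)=[q_j(n)]+r_j(n)$, where $q_1,\ldots,q_k\in P$ need not be distinct and the vector $(r_j(n))_j$ takes at most $C$ values. Then
\begin{equation}\label{E:round}
D(f;b_1,\ldots,b_k)\le C\cdot D_P(f).
\end{equation}
To see this, bound the $n$-th term by the sum of the corresponding terms over all values $(r_j)_j$ of the vector. In each of these, absorb $T^{r_j}$ into $g_j$ and multiply together the functions that carry the same polynomial.

\begin{proposition}\label{P:pet}
Let $T$ be weakly mixing relative to $\CY$, and let each of $b_1,\ldots,b_k$ stay within a bounded distance of a non-constant real polynomial. Then $D(f;b_1,\ldots,b_k)=0$ for every $f\in L^\infty(\mu)$ with $\E(f|\CY)=0$.
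\end{proposition}

\begin{proof}
Let $\Gamma$ be the countable subgroup of $\R$ generated by the coefficients of these polynomials, and let $d$ be their largest degree. Put $\CP=\{\gamma_1t+\cdots+\gamma_dt^d:\gamma_j\in\Gamma\}$. By \eqref{E:round}, it suffices to show that for every finite $P\subseteq\CP\setminus\{0\}$,
\begin{equation}\label{E:claim}
D_P(f)=0\quad\text{for all }f\in L^\infty(\mu)\text{ with }\E(f|\CY)=0 .
\end{equation}

List the elements of $\Gamma$ in a sequence that starts with $0$. Write $p\prec q$ if, at the highest power of $t$ where $p$ and $q$ differ, the coefficient of $p$ is listed before that of $q$. This is the lexicographic order of $\N^d$, so it well-orders $\CP$. Its least element is $0$, and $p\prec q$ implies $\deg p\le\deg q$. Most importantly, \emph{whether $p\prec q$ depends only on $q$ and on the leading term of $p-q$.}

For empty $P$, \eqref{E:claim} says that $\int f\,d\mu=0$. Otherwise we induct on the largest element $q$ of $P$, assuming \eqref{E:claim} for all sets whose elements precede $q$. Let $P'=P\setminus\{q\}$ and $|f|\le1$. Given functions $g_p$, $p\in P$, bounded by $1$, put $g_0=f$ and
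\[
v_n=\prod_{p\in P'\cup\{0\}}T^{[p(n)]-[q(n)]}g_p .
\]
The integral in the definition of $D_P(f)$ equals $\langle v_n,\bar g_q\rangle$. By \eqref{E:vdC}, it is enough to prove that
\[
\delta_h:=\limsup_{N\to\infty}\ \sup_{(g_p)_{p\in P'}}\ \E_{n\in I_N}|\langle v_{n+h},v_n\rangle|\qquad\text{satisfies}\qquad\lim_{H\to\infty}\E_{h\le H}\,\delta_h=0 .
\]
Composing with $T^{[q(n)]}$, we find
\begin{equation}\label{E:inner}
\langle v_{n+h},v_n\rangle=\int\bar f\cdot T^{b_{0,h}(n)}f\cdot\prod_{p\in P'}T^{[p(n)]}\bar g_p\cdot T^{b_{p,h}(n)}g_p\,d\mu,
\end{equation}
where $b_{p,h}(n)=[p(n+h)]-[q(n+h)]+[q(n)]$. For fixed $h$ and $p\in P'\cup\{0\}$, this sequence stays within a bounded distance of the polynomial
\[
p_h(t):=q(t)+(p-q)(t+h)-(p-q)(h)\in\CP .
\]
The polynomials $p_h-q$ and $p-q$ have the same leading term. Since $p\prec q$, it follows that $p_h\prec q$.

\smallskip
\emph{Case 1: $m:=\deg q\ge2$.} For each $p\in P'\cup\{0\}$ there is at most one $h$ with $p_h=0$. Indeed, $p_h=0$ forces $\deg(p-q)=m$, and then the coefficient of $t^{m-1}$ in $p_h$ is a non-constant affine function of $h$. So for all but finitely many $h$, the set $P'\cup\{p_h:p\in P'\cup\{0\}\}$ consists of non-zero polynomials that precede $q$. For these $h$, \eqref{E:inner}, \eqref{E:round} and the induction hypothesis for $\bar f$ give $\delta_h=0$. As $\delta_h\le1$ for all $h$, this case is complete.

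\smallskip
\emph{Case 2: $q(t)=ct$ with $c\ne0$.} Now every $p\in P'$ is linear. For fixed $h$, the difference $b_{p,h}(n)-[p(n)]$ takes at most three values, and $b_{0,h}(n)$ lies in $M_h:=\{-[ch],-[ch]-1\}$. Hence \eqref{E:inner} and \eqref{E:round} give
\[
\delta_h\le3^{|P'|}\sum_{m\in M_h}D_{P'}(\bar f\cdot T^mf)\le3^{|P'|}\sum_{m\in M_h}\norm{\E(\bar f\cdot T^mf|\CY)} .
\]
For the second inequality we used that $D_{P'}(u-\E(u|\CY))=0$ for all bounded $u$, by the induction hypothesis. As $h$ runs from $1$ to $H$, the integers $m\in M_h$ satisfy $|m|\le|c|H+2$, and each occurs at most $2+2/|c|$ times. So $\E_{h\le H}\,\delta_h\to0$ by \eqref{E:rwm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $(\CY_1,\ldots,\CY_\ell)$ be given by Corollary~\ref{C:max}. Suppose first that all the $f_j$ are bounded by $1$ and that $\E(f_i|\CY_i)=0$ for some $i$. With $A_N=A_N(f_1,\ldots,f_\ell)$ we have
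\[
\norm{A_N}^2=\E_{n\in I_N}\int f_i\cdot T^{-a_i(n)}\overline{A_N}\cdot\prod_{j\ne i}T^{a_j(n)-a_i(n)}f_j\,d\mu .
\]
The exponents stay within a bounded distance of the polynomials $-p_i$ and $p_j-p_i$, which are non-constant by strong independence. Since $|A_N|\le1$, Proposition~\ref{P:pet} shows that $\norm{A_N}\to0$.

By multilinearity, in \eqref{E:main} we may therefore replace each $f_i$ by $\E(f_i|\CY_i)$, which has the same integral. For these functions \eqref{E:main} holds because the tuple is good.
\end{proof}

\begin{remark*}
Strong independence was used only in Lemma~\ref{L:kron}, and to ensure that the $p_i$ and their differences are non-constant. Suppose instead that $T$ is totally ergodic and that the $p_i$ are integer polynomials with $1,p_1,\ldots,p_\ell$ linearly independent. Then every non-zero $\theta_i$ in Lemma~\ref{L:kron} is irrational, and the lemma follows directly from Weyl's theorem. The same argument thus also proves the theorem of Frantzikinakis and Kra (\cite{FK}).
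\end{remark*}

\end{document}
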